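\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{palatino,braket,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\E}{\mathbb{E}}
\allowdisplaybreaks

\begin{document}
\title{On the Number of Copies Needed to Share a Quantum Secret}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In many-copy quantum secret sharing, a dealer encodes $k$ copies of an unknown pure state into $n$ shares, and every authorized set of shares must yield one perfect copy. Chien, Mukherjee and Zhandry conjectured that this is possible if and only if the graph joining disjoint authorized sets is $k$-colorable, and proved the conjecture for $k\leq 2$. We disprove it for every $k\geq 3$: three copies suffice for access structures of arbitrarily large chromatic number. For threshold structures, in contrast, we show that the conjectured threshold is correct to first order. If any $t$ shares can decode, then $t\geq n/2-O(\sqrt{kn})$, where the best previous bound was $t>(n-1)/k$. Thus the no-cloning limit of one half on the fraction of correctable erasures can be exceeded by a constant only with $\Omega(n)$ copies. The achievability combines a non-abelian analogue of CSS encoding with the Mermin--Peres magic square. The converse rests on the spectral factorization of matrix functions, and extends to approximate recovery and to errors in unknown locations.
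\end{abstract}

\section{Introduction}
The no-cloning theorem decides which erasure patterns a quantum state can survive. An unknown state can be encoded so that each of a given family of sets of shares recovers it if and only if the sets intersect pairwise \cite{CGL,Gottesman}. In particular, if any $t$ out of $n$ shares are to suffice, then $t>n/2$. An encoder may, however, have several copies of the state, for example because the process that prepares it can be repeated. It is natural to ask how much robustness the additional copies provide.

Chien, Mukherjee and Zhandry \cite{CMZ} formulate this question for secret sharing. (Multiple copies have also been used to obtain efficient schemes \cite{CGLR}.) Given an access structure $\Gamma$, let $G_\Gamma$ be the graph whose vertices are the minimal authorized sets, two sets being adjacent when they are disjoint. A color class of $G_\Gamma$ is pairwise intersecting, so one copy can serve it, and $\chi(G_\Gamma)$ copies are enough in total. The following is proved in \cite{CMZ} for $k\leq2$ and left open for $k\geq3$.

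\medskip
\noindent{\bf Coloring conjecture \cite{CMZ}.} {\it A $k$-copy scheme for $\Gamma$ exists if and only if $G_\Gamma$ is $k$-colorable.}
\medskip

For the $t$-out-of-$n$ structure with $2t\leq n+1$, $G_\Gamma$ is the Kneser graph, whose chromatic number is $n-2t+2$ \cite{Lovasz}. Coloring therefore achieves every $t>(n-k+1)/2$. The best known converse, the Clique Path obstruction of \cite{CMZ}, excludes $t\leq(n-1)/k$ for $k\geq2$. For example, with $n=1000$ and $k=3$, the threshold $500$ is achievable and $333$ is not. These bounds leave open whether a fixed number of copies tolerates a fraction $1/2$ of erasures, a fraction $1-1/k$, or something in between.

We answer both questions. The coloring conjecture fails for every $k\geq3$, and in fact the chromatic number is not bounded by any function of the number of copies (Theorem \ref{thm:three}). Nevertheless, for threshold structures the tolerable fraction of erasures tends to $1/2$ whenever $k=o(n)$ (Theorem \ref{thm:threshold}). In the example above, our converse gives $t\geq469$.

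The achievable scheme lets each authorized set perform a measurement to learn which copy it should decode. Disjoint sets measure commuting observables and never ask for the same copy. Intersecting sets may measure incompatible observables, so the answers need not come from a single coloring. This is the phenomenon behind quantum colorings of graphs. Ji \cite{Ji} obtained quantum $3$-colorings from constraint systems such as the magic square \cite{Mermin,Peres}. Ciardo and Mottet \cite{CM} recently showed that graphs of quantum chromatic number $3$ have unbounded chromatic number, using a stretched magic square and PCP reductions. Their result concerns a two-player game, and we do not use it. A secret sharing scheme needs more: all measurements must act on prescribed, overlapping parts of one state, and an unknown quantum state must be delivered according to their outcomes. We show how to do this exactly for Pauli measurements (Theorem \ref{thm:cover}), and then construct suitable graphs by a topological argument.

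For the converse, we associate a vector with every bipartition of the shares. In this vector one side appears to hold a state $\psi$, and the other side the orthogonal state. Decodability makes many pairs of these vectors orthogonal, while analyticity in $\psi$ gives all of them a common component of squared norm $2^{-k}$. A Fourier argument in the spirit of the Lov\'asz theta bound \cite{Theta} then shows that $k$ is large. The outcome parallels what Kleitman's bound on unions of $k$ intersecting families \cite{Kleitman} gives for colorings.

\bigskip
{\it Notation:} $[n]=\{1,\dots,n\}$ and $U^c=[n]\setminus U$. The chromatic number of $G$ is $\chi(G)$, and $G\to H$ means that there is a graph homomorphism from $G$ to $H$. Graphs have no loops, and are finite except for the Borsuk graphs of Section \ref{sec:three}. The unit sphere in $\mathbb{R}^{m+1}$ is $\mathbb{S}^m$. The adjoint of a channel $\cD$ is $\cD^\dagger$. Integrals over $z$ are with respect to the uniform probability measure on the unit circle.

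\section{Problem Statement}
\subsection{Many-Copy Codes and Schemes}
An access structure $\Gamma$ is a nonempty, upward closed family of nonempty subsets of $[n]$. A {\em $k$-copy code} for $\Gamma$, with secret dimension $d$ and error $\epsilon$, consists of a channel $\mathrm{ENC}$ from $(\mathbb{C}^d)^{\otimes k}$ to finite dimensional shares $Q_1\cdots Q_n$, and a channel $\cD_S$ on the shares of each $S\in\Gamma$, such that
\begin{equation}
\bra{\psi}\cD_S\Big(\mathrm{Tr}_{S^c}\,\mathrm{ENC}\big(\ket{\psi}\!\bra{\psi}^{\otimes k}\big)\Big)\ket{\psi}\geq1-\epsilon\qquad\text{for all unit vectors }\ket{\psi}\in\mathbb{C}^d.
\end{equation}
The sizes of the shares are not constrained. Codes are {\em perfect} ($\epsilon=0$) unless an error is specified. A {\em $k$-copy scheme} is a perfect code in which the state of each $S\notin\Gamma$ is independent of $\psi$.

Our achievability results give schemes for every finite $d$. Our converse results hold for codes with $d=2$, and hence for every $d\geq2$ by restriction to a two dimensional subspace.

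\subsection{Codes on Graphs}
A {\em $k$-copy code on a graph $G$} has one share $Q_J$ for each independent set $J$ of $G$, including $J=\emptyset$. Each vertex $v$ holds the shares $\{Q_J:v\in J\}$, and must recover $\ket\psi$ from them perfectly. We call $G$ {\em $k$-feasible} if such a code exists for every $d$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item If $G\to H$ and $H$ is $k$-feasible, then so is $G$. Every $k$-colorable graph is $k$-feasible.
\item If $G$ is $k$-feasible, then some access structure $\Gamma$ with $G_\Gamma\cong G$ has a $k$-copy scheme for every $d$.
\end{enumerate}
\end{lemma}
\begin{proof}
Given a homomorphism $f:G\to H$, place the share $Q_J$ of $H$ inside the share of $G$ indexed by the independent set $f^{-1}(J)$. Then $v$ holds everything that $f(v)$ holds. For the complete graph on $[k]$, put the $i$-th copy in $Q_{\{i\}}$. This proves the first claim.

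For the second, let the parties be the nonempty independent sets of $G$, and let $\Gamma$ be generated by the sets $S_v=\{J:v\in J\}$. These are its minimal sets, since $\{v\}$ belongs only to $S_v$. Also $S_u\cap S_v=\emptyset$ exactly when $u,v$ are adjacent. So $G_\Gamma\cong G$, and $\Gamma$ has a code. To add privacy, use Carath\'eodory's theorem to find a finitely supported distribution on the unitary group whose $k$-fold twirl equals the Haar twirl. Apply one unitary drawn from it to all $k$ copies before encoding, and share its index with a perfect classical scheme for $\Gamma$ \cite{ISN}. An authorized set decodes and undoes the unitary. The classical shares of an unauthorized set are independent of the index, so its state depends on $\psi$ only through the twirl of $\ket\psi\!\bra\psi^{\otimes k}$, which is constant.
\end{proof}

\section{Results}
\subsection{Arbitrary Access Structures}
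Our first result reduces the feasibility of a graph to that of a larger graph, which may be easier to color.

\begin{definition}[Pauli cover]
A {\em Pauli labeling} $\cL$ of $G$ assigns to each vertex $v$ a set $\cL_v$ of commuting Hermitian Pauli operators on a fixed system of qubits, such that $\cL_u$ commutes with $\cL_v$ whenever $u,v$ are adjacent. An {\em outcome} at $v$ is a map $\sigma:\cL_v\to\{\pm1\}$ for which
\[\Pi_\sigma\triangleq\prod_{P\in\cL_v}\frac{I+\sigma(P)P}{2}\neq0.\]
The {\em cover} $G^\cL$ has a vertex $(v,\sigma)$ for each outcome $\sigma$ at each $v$. The vertices $(u,\sigma)$ and $(v,\tau)$ are adjacent if $u,v$ are adjacent in $G$ and $\sigma,\tau$ agree on $\cL_u\cap\cL_v$.
\end{definition}

\begin{theorem}\label{thm:cover}
If $G^\cL$ is $k$-feasible for some Pauli labeling $\cL$, then $G$ is $k$-feasible.
\end{theorem}

The proof appears in Section \ref{sec:cover}. A single application already refutes the coloring conjecture (Section \ref{ex:magic}). Repeated application gives the following theorem, which is proved in Section \ref{sec:three}.

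\begin{theorem}\label{thm:three}
For every integer $c$ there is an access structure $\Gamma$ with $\chi(G_\Gamma)\geq c$ that has a $3$-copy scheme for every secret dimension. Consequently, the coloring conjecture is false for every $k\geq3$.
\end{theorem}

The number three is the best possible, because a $2$-copy scheme forces $\chi(G_\Gamma)\leq2$ \cite{CMZ}.

\subsection{Threshold Structures}
\begin{theorem}\label{thm:threshold}
Let $1\leq t\leq(n+1)/2$. Every $k$-copy code for the $t$-out-of-$n$ structure satisfies
\begin{equation}\label{eq:main}
k\;\geq\;\frac12\log_2\frac{\binom{2n}{n}}{\binom{2n}{2t-2}}\;\geq\;\frac{(n-2t+2)^2}{(2n+1)\ln2}.
\end{equation}
\end{theorem}

The proof appears in Section \ref{sec:threshold}. Since $n-2t+2$ copies suffice \cite{CMZ}, the optimal threshold is determined to first order.

\begin{corollary}\label{cor:threshold}
For $1\leq k\leq n$, the smallest threshold $t^*(n,k)$ that has a $k$-copy scheme satisfies
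\[\frac{n+2-\sqrt{(2n+1)k\ln2}}{2}\;\leq\;t^*(n,k)\;\leq\;\left\lceil\frac{n+2-k}{2}\right\rceil.\]
In particular, $t^*(n,k)/n\to1/2$ if and only if $k=o(n)$.
\end{corollary}

The first bound in (\ref{eq:main}) is $n\big(1-h(\frac{t-1}{n})\big)-O(\log n)$, where $h$ is the binary entropy function. Hence a threshold $t=o(n)$ requires $(1-o(1))n$ copies, which is asymptotically as many as giving each party its own copy.

\subsection{Approximate Recovery and Errors in Unknown Locations}
\begin{theorem}\label{thm:approx}
Let $0<\delta<1/2$ and $1\leq t\leq(1/2-\delta)n$. Every $k$-copy code with error $\epsilon$ for the $t$-out-of-$n$ structure satisfies
\begin{equation}\label{eq:approx}
2\epsilon^{1/4}+e^{-\delta^2n/2}\;\geq\;2^{-\pi(k+2)/(2\delta)}.
\end{equation}
Consequently, for fixed $\tau\in(0,1/2)$, $t=\lceil\tau n\rceil$ and $0<\epsilon\leq1/2$, the smallest possible $k\geq1$ is $\Theta_\tau(\min\{n,\log(1/\epsilon)\})$.
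\end{theorem}

It is also asked in \cite{CMZ} whether additional copies allow a fraction of Pauli errors above $1/4$ to be corrected. The answer is negative for $k=o(n)$.

\begin{theorem}\label{thm:errors}
Suppose that $k$ copies of a qubit are encoded into $n$ shares, and that a single decoder recovers one perfect copy after any (generalized) Pauli error on at most $s<n/2$ shares. Then $s\leq\big(n-2+\sqrt{(2n+1)k\ln2}\big)/4$.
\end{theorem}

These two theorems are proved in Sections \ref{sec:approx} and \ref{sec:errors}.

\section{Examples}
\subsection{Three Copies Without a $3$-Coloring}\label{ex:magic}
The magic square \cite{Mermin,Peres} consists of the following nine two-qubit operators, which we call {\em cells}.
\begin{equation}\label{eq:square}
\begin{array}{ccc}
I\otimes Z&Z\otimes I&Z\otimes Z\\
X\otimes I&I\otimes X&X\otimes X\\
-X\otimes Z&-Z\otimes X&Y\otimes Y
\end{array}
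\end{equation}
A {\em line} is a row or a column. The cells of a line commute, and their product is $+I$ for a row and $-I$ for a column. An assignment of signs to the cells {\em satisfies} a row if its signs there multiply to $+1$, and a column if they multiply to $-1$. No assignment satisfies all six lines, but any outcome of jointly measuring a line satisfies that line.

As in \cite{Ji}, apply the standard reduction from satisfiability to $3$-coloring. The resulting graph $G$ has a reference triangle with colors $+1,-1,0$, and one vertex for each cell, adjacent to the reference vertex $0$. For each line it has a gadget, attached only to the triangle and to the three cells of the line. The gadget can be colored exactly when the colors of those cells satisfy the line. Hence $\chi(G)\geq4$.

Label each reference vertex by $\emptyset$, each cell vertex by its cell, and each internal vertex of a gadget by the cells of its line. For each line and each assignment $\sigma$ that satisfies it, fix a coloring of the gadget that extends $\sigma$. In $G^\cL$, give reference vertices their own colors, give $(P,\sigma)$ the color $\sigma(P)$, and give a gadget vertex $(v,\sigma)$ the color of $v$ in the coloring fixed for $\sigma$. Adjacent vertices have consistent outcomes, so this $3$-coloring is proper. By Theorem \ref{thm:cover}, $G$ is $3$-feasible.

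\subsection{The Converse for Uncoded Storage}\label{ex:uncoded}
Let
\begin{equation}\label{eq:psi}
\ket{\psi_z}=(\ket0+z\ket1)/\sqrt2.
\end{equation}
For $|z|=1$, the vectors $\ket{\psi_z},\ket{\psi_{-z}}$ form an orthonormal basis. Suppose that each of the $k$ copies is simply stored at some party. For $U\subseteq[n]$, let $y_U(z)$ be the product state with $\psi_z$ in every position inside $U$ and $\psi_{-z}$ in every position outside. If $U\setminus U'$ is authorized, then it contains a position, so $y_U(z)\perp y_{U'}(z)$. On the other hand, $\int y_U(z)=2^{-k/2}\ket{0\cdots0}$ for every $U$. When $t=1$, the $2^n$ functions $y_U$ are orthonormal, and Bessel's inequality gives $2^n2^{-k}\leq1$.

In a general code the copies have no positions. Lemma \ref{lem:cut} below shows that vectors with the same two properties still exist.

\section{Proofs}
\subsection{Proof of Theorem \ref{thm:cover}}\label{sec:cover}
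We first show that commutation along edges is all that is needed to make a finite group of operations locally available. As in a CSS code \cite{CS,Steane}, the codewords are superpositions of tuples of classical shares. Here the shares are cosets in a non-abelian group.

\begin{lemma}\label{lem:coset}
Let $G$ have vertex set $\cV$. Let $\sG_v$, $v\in\cV$, be subgroups of a finite group $\sG$ of unitaries on a finite dimensional space $\cK$, such that $\sG_u$ and $\sG_v$ commute elementwise whenever $u,v$ are adjacent. Let $\cA_v$ be the linear span of $\sG_v$. There is an isometry $V:\cK\to\bigotimes_JQ_J$ with the following property. For every $v$ and every channel $\cD$ on $\cK$ whose adjoint takes values in $\cA_v$, some channel on the shares held by $v$ produces $\cD(\rho)$ from $V\rho V^\dagger$, for all $\rho$.
\end{lemma}
\begin{proof}
Consider the direct product of copies of $\sG$ indexed by the subsets $A\subseteq\cV$. For $g\in\sG_v$, let $[g]_v$ be the element whose $A$-coordinate is $g$ if $v\in A$, and $1$ otherwise. For $B\subseteq\cV$, let $\sH_B$ be the subgroup generated by all $[g]_v$ with $v\in B$, and let $\sH=\sH_\cV$.

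Define a homomorphism $r_B$ by $(r_Bx)_A=x_{A\cap B}$. It fixes $[g]_v$ when $v\in B$ and maps it to $1$ otherwise. Thus $r_B$ maps $\sH$ onto $\sH_B$ and fixes $\sH_B$ pointwise. Since $r_Br_{B'}=r_{B\cap B'}$, we obtain
\begin{equation}\label{eq:intersect}
\sH_B\cap\sH_{B'}=\sH_{B\cap B'}.
\end{equation}

For each independent set $J\neq\emptyset$, let $Q_J$ have an orthonormal basis indexed by the cosets $\sH_{\cV\setminus J}\,x$, $x\in\sH$. Let $Q_\emptyset=\cK$, and define
\begin{equation}\label{eq:coset}
V\ket\xi=\frac1{\sqrt{|\sH|}}\sum_{x\in\sH}\Big(\bigotimes_{J\neq\emptyset}\ket{\sH_{\cV\setminus J}\,x}\Big)\otimes x_\cV^{-1}\ket\xi .
\end{equation}
Every vertex lies in an independent set, so by (\ref{eq:intersect}) the cosets together determine $x$. Therefore $V$ is an isometry.

Fix $v$, and let $c(x)=(\sH_{\cV\setminus J}\,x)_{J\ni v}$ be the tuple held by $v$. The set $\bigcap_{J\ni v}(\cV\setminus J)$ is the neighborhood $N(v)$. By (\ref{eq:intersect}), $c(x)=c(y)$ if and only if $xy^{-1}\in\sH_{N(v)}$. Each $[g]_v$ commutes with $\sH_{N(v)}$, so $c(x)\mapsto c([g]_vx)$ is a well defined permutation of these tuples. Letting it fix all other tuples, we get a unitary representation $R$ of $\sG_v$ on the shares held by $v$. If $v\notin J$, then $[g]_v\in\sH_{\cV\setminus J}$, so $x$ and $[g]_vx$ give the same coset in $Q_J$. Substituting $y=[g]_vx$ in (\ref{eq:coset}), and using $x_\cV^{-1}=y_\cV^{-1}g$, we find
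\[R(g)V=Vg\qquad\text{for all }g\in\sG_v.\]

The natural map $\mathbb{C}[\sG_v]\to\cA_v$ is a surjective $*$-homomorphism of finite dimensional $C^*$-algebras, so it has a right inverse that is a $*$-homomorphism. Composing this inverse with $R$ gives a possibly non-unital $*$-homomorphism $\phi$, from $\cA_v$ to the operators on the shares of $v$, with $\phi(a)V=Va$. The map
\[O\mapsto\phi(\cD^\dagger(O))+\bra0O\ket0\,(I-\phi(I))\]
is unital and completely positive, and its compression by $V$ is $\cD^\dagger$. It is the adjoint of the required channel.
\end{proof}

We now turn a $k$-copy code on $G^\cL$ into one on $G$. The plan is to split each share into pieces and let a single bit decide who receives each piece, as in code-routing \cite{CreeMay}. In our case the bits are outcomes of measurements that need not be compatible.

\paragraph{\it Splitting the shares:} Let $J$ be a nonempty independent set of $G^\cL$. Encode its share into {\em pieces} indexed by the subsets $\{\alpha,\beta\}\subseteq J$ of size one or two, so that each $\alpha\in J$ can invert the encoding from the pieces whose index contains $\alpha$. These decoding sets intersect pairwise, so such a code exists \cite{Gottesman}. (Explicit codes with one piece for each pair are given in \cite{HM} and, as the intersection graph with $m=2$, in \cite{SJ}.) Embed every piece in a system of qubits, which we call {\em data qubits}. Each vertex $\alpha$ of $G^\cL$ then has a channel $\cD_\alpha$ that recovers $\ket\psi$ and acts only on pieces whose index contains $\alpha$.

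Let $\cK$ consist of all data qubits together with a control system on which the labels act. The control system is prepared in a fixed state, independently of the data.

\paragraph{\it Choosing the groups:} The generators of $\sG_v$ are the elements of $\cL_v$, together with the operators assigned to $v$ by the following rule. Consider a data qubit $q$ in a piece indexed by $\{(u,\sigma),(v,\tau)\}$, and let $O\in\{X_q,Z_q\}$.
\begin{enumerate}
\item If $u,v$ are equal or non-adjacent, assign $O$ to both.
\item If $u,v$ are adjacent, then $\sigma(P)=-\tau(P)$ for some $P\in\cL_u\cap\cL_v$, because $(u,\sigma),(v,\tau)$ lie in an independent set of $G^\cL$. Fix one such $P$ for the piece, and let $\Pi=(I+\sigma(P)P)/2$. Assign
\[\Pi\otimes O+(I-\Pi)\otimes I\ \text{ to }u,\qquad(I-\Pi)\otimes O+\Pi\otimes I\ \text{ to }v.\]
\end{enumerate}
Take one generator at each end of an edge of $G$. Their control operators commute by the definition of a Pauli labeling, so the generators commute if they share no data qubit. If they share one, then they arise from the second rule and act nontrivially on orthogonal subspaces of the control system, so they again commute.

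Each generator is a Pauli operator or a Pauli-controlled Pauli operator. It is thus a Clifford unitary that squares to $I$, and its determinant is $\pm1$. The Clifford group is finite modulo scalars, and only finitely many scalar matrices have determinant $\pm1$. Hence all the $\sG_v$ together generate a finite group. We complete the encoding by applying the isometry of Lemma \ref{lem:coset} to $\cK$.

\paragraph{\it Decoding:} Fix $v$. Let $\cD$ be the channel on $\cK$ that measures $\cL_v$ and, on outcome $\sigma$, applies $\cD_{(v,\sigma)}$. The measurement does not affect the data, so $\cD$ outputs $\ket\psi$. Its adjoint is
\[\cD^\dagger(\cdot)=\sum_\sigma\Pi_\sigma\otimes\cD_{(v,\sigma)}^\dagger(\cdot).\]
We have $\Pi_\sigma\in\cA_v$. Let $q$ be a qubit in a piece whose index contains $(v,\sigma)$. Under either rule, multiplying the corresponding generators of $\sG_v$ by $\Pi_\sigma$ gives $\Pi_\sigma\otimes X_q$ and $\Pi_\sigma\otimes Z_q$. So the algebra $\cA_v$ contains $\Pi_\sigma\otimes O$ for every operator $O$ on the qubits used by $\cD_{(v,\sigma)}$. Therefore $\cD^\dagger$ takes values in $\cA_v$, and by Lemma \ref{lem:coset} the vertex $v$ recovers $\ket\psi$ from its shares. \hfill\qed

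\subsection{Proof of Theorem \ref{thm:three}}\label{sec:three}
By the Borsuk--Ulam theorem, every continuous odd map $\mathbb{S}^m\to\mathbb{R}^m$ has a zero. We construct a family of such maps, indexed by sign assignments to the magic square, in which a zero can occur only where a violated line is visible. We view the square as the graph $K_{3,3}$, with lines as vertices and cells as edges \cite{Arkhipov}. A subset of $\mathbb{S}^m$ is {\em symmetric} if it is invariant under $x\mapsto-x$.

\begin{lemma}\label{lem:zeros}
Let $m\geq3$. There are closed symmetric sets $A_P\subseteq\mathbb{S}^m$ for the cells $P$, open symmetric sets $T_\ell\subseteq\mathbb{S}^m$ for the lines $\ell$, and continuous odd maps $F_\sigma:\mathbb{S}^m\to\mathbb{R}^m$ for the assignments $\sigma\in\{\pm1\}^9$, with the following properties.
\begin{enumerate}
\item[(a)] $T_\ell\subseteq A_P$ if $P\in\ell$, and $A_P\cap A_{P'}=\emptyset$ if no line contains both $P$ and $P'$.
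\item[(b)] $F_\sigma(x)$ depends on $\sigma$ only through the signs $\sigma(P)$ with $x\in A_P$.
\item[(c)] If $F_\sigma(x)=0$, then $x\in T_\ell$ for some line $\ell$ that $\sigma$ does not satisfy.
\end{enumerate}
\end{lemma}
\begin{proof}
We identify symmetric sets with subsets of $\mathbb{RP}^m$. The odd map
\[F(x_0,\dots,x_m)=\big(\mathrm{Im}\,(x_0+ix_1)^9,\ x_2,\dots,x_m\big)\]
has nine antipodal pairs of zeros, all nondegenerate. Name the corresponding points of $\mathbb{RP}^m$ by the cells, as $p_P$.

Choose six disjoint projective lines in $\mathbb{RP}^m$ that avoid these points. Call them {\em circles}, and associate one with each line of the square. For each cell $P$, choose an embedded arc through $p_P$ from the circle of its row to the circle of its column. Since $m\geq3$, by general position the nine arcs can be made disjoint, with each arc avoiding the other four circles. Let $T_\ell$ be an open tubular neighborhood of the circle of $\ell$, and let $B_P$ be a connected open neighborhood of the arc of $P$. Take them so thin that neighborhoods of disjoint curves have disjoint closures. Let $A_P$ be the closure of $B_P\cup T_{\mathrm{row}(P)}\cup T_{\mathrm{col}(P)}$. Then (a) holds.

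Next we move the zeros. Since $B_P$ is connected, there are isotopies compactly supported in $B_P$ that start at the identity and end at diffeomorphisms $\varphi_P^{-},\varphi_P^{+}$ with
\[\varphi_P^-(p_P)\in T_{\mathrm{row}(P)},\qquad\varphi_P^+(p_P)\in T_{\mathrm{col}(P)}.\]
Lifting the isotopies gives odd diffeomorphisms of $\mathbb{S}^m$ supported over $B_P$, which we denote in the same way. Let $F^0_\sigma=F\circ\big(\prod_P\varphi_P^{\sigma(P)}\big)^{-1}$. On $B_P$ this map depends only on $\sigma(P)$, and outside all the $B_P$ it equals $F$. In particular, on $T_\ell$ it depends only on $\sigma|_\ell$. Every zero of $F^0_\sigma$ lies in a tube. The tube of a row contains one pair of zeros for each sign $-1$ in that row, and the tube of a column contains one pair for each sign $+1$ in that column. So if $\sigma$ satisfies $\ell$, then $T_\ell$ contains either no zeros or exactly two pairs $\pm x,\pm y$.

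In the latter case we cancel them. The antipodal map of $\mathbb{S}^m$ has degree $(-1)^{m+1}$, while negation on $\mathbb{R}^m$ has determinant $(-1)^m$. Hence the zeros $y$ and $-y$ of an odd map have opposite indices, and we may assume that $x$ and $y$ have opposite indices. As a subset of $\mathbb{S}^m$, $T_\ell$ is a tube around a great circle, so it contains a path from $x$ to $y$. Since $m\geq3$, we can perturb the path so that its projection to $\mathbb{RP}^m$ is an embedded arc. A thin neighborhood of it is a closed ball $D\subset T_\ell$ with $x,y$ in its interior and $D\cap(-D)=\emptyset$. The map $F_\sigma^0/|F_\sigma^0|:\partial D\to\mathbb{S}^{m-1}$ has degree zero, so it is null-homotopic by Hopf's theorem \cite{Milnor}. Thus $F^0_\sigma|_{\partial D}$ extends to $D$ without zeros. Use this extension on $D$, and its odd reflection on $-D$.

Make these choices once for each line $\ell$ and each satisfying value of $\sigma|_\ell$. Let $F_\sigma$ be the result of applying them in the tubes of all lines satisfied by $\sigma$. Then (c) holds. On $T_\ell$ the map $F_\sigma$ depends only on $\sigma|_\ell$, and outside the tubes it equals $F_\sigma^0$. This gives (b).
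\end{proof}

For $0<r\leq1$, the Borsuk graph $\mathcal{B}_m(r)$ has vertex set $\mathbb{S}^m$, with $x,y$ adjacent when $|x+y|<r$. It satisfies $\chi(\mathcal{B}_m(r))\geq m+2$, with equality for small $r$ \cite{Matousek}. Lemma \ref{lem:zeros} will lower $m$ one step at a time until $m=2$, where four colors are needed. To reach three we use iterated arc graphs \cite{HE}, a standard tool for reducing the number of colors (see \cite{WZ}).

Let $\Delta(G)$ be the graph whose vertices are the walks $(u,v,w)$ of length two in $G$, with $(u,v,w)$ adjacent to $(v,w,x)$. We recall two known facts, with proofs:
\begin{equation}\label{eq:arc}
\chi(G)\leq4\ \Longrightarrow\ \chi(\Delta(G))\leq3,\qquad\qquad\chi(G)\leq2^{2^{\chi(\Delta(G))}}.
\end{equation}
For the first, give $(u,v,w)$ the color of $v$ if this color is in $[3]$, and otherwise a color of $[3]$ used by neither $u$ nor $w$. For the second, color $\Delta(G)$ and mark each directed edge $(u,v)$ with the set of colors of the walks $(u,v,\cdot)$. The color of $(u,v,w)$ belongs to the mark of $(u,v)$ but not to that of $(v,w)$, so these marks differ. In the same way, coloring $u$ by the set of marks of the edges $(u,\cdot)$ is proper.

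\begin{lemma}\label{lem:induct}
For each $m\geq2$ there is $r_m\in(0,1]$ such that $\Delta(G)$ is $3$-feasible for every finite subgraph $G$ of $\mathcal{B}_m(r_m)$.
\end{lemma}
\begin{proof}
For $m=2$, choose $r_2$ so that $\mathcal{B}_2(r_2)$ is $4$-colorable, and apply (\ref{eq:arc}) and Lemma \ref{lem:basic}. Now let $m\geq3$, and assume the claim for $m-1$. With the notation of Lemma \ref{lem:zeros}, let
\[\Omega=\{(x,\sigma)\in\mathbb{S}^m\times\{\pm1\}^9:\ \sigma\text{ satisfies every line }\ell\text{ with }x\in T_\ell\}.\]
This set is compact because the tubes are open. By (c), $f_\sigma(x)=F_\sigma(x)/|F_\sigma(x)|\in\mathbb{S}^{m-1}$ is defined on $\Omega$. It is uniformly continuous there and odd in $x$. Choose $r_m$ so small that
\begin{equation}\label{eq:cont}
(x,\sigma),(y,\sigma)\in\Omega,\quad|x+y|<r_m\quad\Longrightarrow\quad|f_\sigma(x)+f_\sigma(y)|<r_{m-1},
\end{equation}
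and so that any two disjoint sets $A_P,A_{P'}$ are at distance greater than $3r_m$.

Let $G$ be a finite subgraph of $\mathcal{B}_m(r_m)$. Label the vertex $(x_1,x_2,x_3)$ of $\Delta(G)$ by the set of cells $P$ such that $A_P$ contains at least one $x_i$. An edge of $\Delta(G)$ comes from a walk $(x_1,x_2,x_3,x_4)$, and the points $x_1,-x_2,x_3,-x_4$ are within distance $3r_m$ of each other. As the sets $A_P$ are symmetric, (a) shows that any two cells appearing along this walk lie in a common line, so they commute. Every vertex of $\Delta(G)$ lies on an edge, so we have a Pauli labeling $\cL$.

Let $\sigma$ be an outcome at $(x_1,x_2,x_3)$, extended arbitrarily to all nine cells. If $x_i\in T_\ell$, then the label contains all of $\ell$, and $\Pi_\sigma\neq0$ forces $\sigma$ to satisfy $\ell$. Thus $(x_i,\sigma)\in\Omega$, and by (b) the point $f_\sigma(x_i)$ does not depend on the extension. By (\ref{eq:cont}),
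\[\big((x_1,x_2,x_3),\sigma\big)\mapsto\big(f_\sigma(x_1),f_\sigma(x_2),f_\sigma(x_3)\big)\]
maps vertices of $\Delta(G)^\cL$ to walks in $\mathcal{B}_{m-1}(r_{m-1})$. The outcomes of two adjacent vertices of the cover have a common extension, so their images are consecutive walks. Hence $\Delta(G)^\cL\to\Delta(H)$ for a finite subgraph $H$ of $\mathcal{B}_{m-1}(r_{m-1})$. By the induction hypothesis and Lemma \ref{lem:basic}, the cover is $3$-feasible. By Theorem \ref{thm:cover}, so is $\Delta(G)$.
\end{proof}

Finally, an infinite graph is $j$-colorable whenever all its finite subgraphs are \cite{dBE}. So $\mathcal{B}_m(r_m)$ has a finite subgraph $G$ with $\chi(G)\geq m+2$. The graph $\Delta(G)$ is $3$-feasible, and $\chi(\Delta(G))\geq\log_2\log_2(m+2)$ by (\ref{eq:arc}). Taking $m$ large and applying Lemma \ref{lem:basic} gives the required access structure. For any $k\geq3$, the choice $c=k+1$ contradicts the conjecture, since surplus copies can be discarded. \hfill\qed

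\subsection{Proof of Theorem \ref{thm:threshold}}\label{sec:threshold}
Let $V$ be an isometric extension of the encoder, with output space $\mathcal{H}$ consisting of the shares and a purifying system. With $\psi_z$ as in (\ref{eq:psi}), let $\Psi(z)=V\ket{\psi_z}^{\otimes k}$. This is a polynomial in $z$, with
\[\|\Psi(z)\|=1\ \text{ for }|z|=1,\qquad\|\Psi(0)\|^2=2^{-k}.\]
For $|S|=t$ and $|z|=1$, let $E_S(z)=\cD_S^\dagger(\ket{\psi_{-z}}\!\bra{\psi_{-z}})$. If the code has error $\epsilon$, then $E_S$ is a measurable function whose values are operators on the shares in $S$, and
\begin{equation}\label{eq:tests}
E_S(z)\geq0,\qquad E_S(z)+E_S(-z)=I,\qquad\langle\Psi(z),E_S(z)\Psi(z)\rangle\leq\epsilon.
\end{equation}
No other property of the decoders will be used. We also regard $E_S$ as an operator on $L^2(\mathcal{H})$, the space of square integrable $\mathcal{H}$-valued functions on the circle, where it acts pointwise.

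We need the Wiener--Masani factorization theorem \cite{WM}. It states that if $M$ is a bounded measurable matrix function on the unit circle with $M(z)\geq I$, then there is a matrix function $\Theta$ such that $\Theta$ and $\Theta^{-1}$ are bounded and analytic in the unit disc, and $M(z)=\Theta(z)^\dagger\Theta(z)$ for almost all $|z|=1$.

\begin{lemma}\label{lem:cut}
Assume (\ref{eq:tests}). Let $\eta>0$ and $b=1+2\epsilon/\eta+\epsilon/\eta^2$. There are vectors $y_U\in L^2(\mathcal{H})$, $U\subseteq[n]$, such that $\|y_U\|^2\leq b$, $\int y_U(z)=\Psi(0)$, and
\begin{equation}\label{eq:small}
\E_{S\subseteq U}\langle y_U,E_Sy_U\rangle\leq\eta b,\qquad\E_{S\subseteq U^c}\langle y_U,(I-E_S)y_U\rangle\leq\eta b.
\end{equation}
Here $S$ is a uniformly random subset of size $t$, and an average over no sets is zero.
\end{lemma}
\begin{proof}
Let $\bar E_U(z)=\E_{S\subseteq U}E_S(z)$ and $M_U(z)=I+\bar E_U(z)/\eta$. Factor $M_U=\Theta_U^\dagger\Theta_U$ as a matrix function on the shares in $U$. Omitting the identity on the purifying system, define
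\begin{equation}\label{eq:y}
v_U=\big(\Theta_U(0)\otimes\Theta_{U^c}(0)\big)\Psi(0),\qquad y_U(z)=\big(\Theta_U(z)^{-1}\otimes\Theta_{U^c}(-z)^{-1}\big)v_U.
\end{equation}
The function $y_U$ is bounded and analytic, so $\int y_U(z)=y_U(0)=\Psi(0)$. Likewise $v_U=\int(\Theta_U(z)\otimes\Theta_{U^c}(z))\Psi(z)$, and therefore
\[\|v_U\|^2\leq\int\big\langle\Psi(z),\big(M_U(z)\otimes M_{U^c}(z)\big)\Psi(z)\big\rangle\leq b.\]
The last step uses (\ref{eq:tests}) and $\bar E_U\otimes\bar E_{U^c}\leq\bar E_U\otimes I$. By (\ref{eq:y}), for almost every $z$ on the circle,
\[\big\langle y_U(z),\big(M_U(z)\otimes M_{U^c}(-z)\big)y_U(z)\big\rangle=\|v_U\|^2\leq b.\]
Now $M_U(z)\otimes M_{U^c}(-z)\geq I+\bar E_U(z)/\eta+\bar E_{U^c}(-z)/\eta$, and $E_S(-z)=I-E_S(z)$. Integrating over $z$ gives the norm bound and (\ref{eq:small}).
\end{proof}

Suppose $S\subseteq U\setminus U'$ has size $t$. Writing $I=E_S+(I-E_S)$ and applying the Cauchy--Schwarz inequality gives
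\begin{equation}\label{eq:overlap}
|\langle y_U,y_{U'}\rangle|\leq\sqrt b\,\Big(\langle y_U,E_Sy_U\rangle^{1/2}+\langle y_{U'},(I-E_S)y_{U'}\rangle^{1/2}\Big).
\end{equation}

For $\rho\in[-1,1]$, let $U$ be uniform, and obtain $U'$ by changing the membership of each element independently with probability $(1-\rho)/2$. Expanding $y_U=\sum_{A\subseteq[n]}(-1)^{|A\cap U|}\hat y_A$, we have
\begin{equation}\label{eq:Lambda}
\Lambda(\rho)\triangleq\E\langle y_U,y_{U'}\rangle=\sum_{i=0}^nw_i\rho^i,\qquad w_i=\sum_{|A|=i}\|\hat y_A\|^2.
\end{equation}
Since $\sum_iw_i=\E\|y_U\|^2$ and $\int\hat y_\emptyset(z)=\Psi(0)$, the coefficients satisfy
\begin{equation}\label{eq:w}
w_i\geq0,\qquad\sum_iw_i\leq b,\qquad w_0\geq2^{-k}.
\end{equation}

Now let $\epsilon=0$, so that $b=1$ for every $\eta$. Let $\eta\to0$ along a sequence on which all the inner products $\langle y_U,y_{U'}\rangle$ converge. Then (\ref{eq:Lambda}) and (\ref{eq:w}) pass to the limit. If $U,U'$ differ in at least $2t-1$ elements, then $U\setminus U'$ or $U'\setminus U$ has at least $t$ elements. Each term of an average in (\ref{eq:small}) is at most $\binom nt\eta$, so by (\ref{eq:overlap}) the limiting inner product of such a pair is zero. A pair that differs in $j$ elements has probability $4^{-n}(1-\rho)^j(1+\rho)^{n-j}$. It follows that the limiting polynomial $\Lambda$ is divisible by $(1+\rho)^g$, where $g=n-2t+2$.

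It remains to bound the constant term of such a polynomial. Bounds of this type are known \cite{BEK}, as is the method of deriving them from discrete orthogonal polynomials \cite{Krasikov}. We include a proof of the form that we need.

\begin{lemma}\label{lem:poly}
Let $1\leq g\leq n$ and $a_j=(n+j)!\,(n-j)!/(n!)^2$. If a real polynomial $\sum_{i=0}^nw_i\rho^i$ is divisible by $(1+\rho)^g$, then $\sum_{i=0}^nw_i^2\geq a_gw_0^2$.
\end{lemma}
\begin{proof}
Divisibility means that $\sum_i(-1)^iw_ip(i)=0$ for every polynomial $p$ of degree less than $g$. For $0\leq j<n$, the discrete Chebyshev polynomial $q_j(x)$ is the $j$-th forward difference of $\binom xj\binom{x-n}j$. It has degree $j$. These polynomials are orthogonal on $\{0,\dots,n-1\}$, with \cite[Section 2.8]{Szego}
\[\|q_j\|^2=\sum_{x=0}^{n-1}q_j(x)^2=\frac{(n+j)!}{(2j+1)\,(n-j-1)!\,(j!)^2}.\]
As $\binom xj$ vanishes at $x=0,\dots,j-1$, only one term of the difference at $x=-1$ survives, and $|q_j(-1)|=\binom{n+j}j$. Hence
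\[\frac{q_j(-1)^2}{\|q_j\|^2}=\frac{(2j+1)\,(n+j)!\,(n-j-1)!}{(n!)^2}=a_{j+1}-a_j.\]
For $j<g$, the choice $p(i)=q_j(i-1)$ gives $\sum_{i=1}^n(-1)^iw_iq_j(i-1)=-w_0q_j(-1)$. By Bessel's inequality, $\sum_{i=1}^nw_i^2\geq w_0^2\sum_{j<g}(a_{j+1}-a_j)=w_0^2(a_g-1)$.
\end{proof}

By (\ref{eq:w}) and Lemma \ref{lem:poly}, $1\geq\sum_iw_i^2\geq4^{-k}a_g$. Since $a_g=\binom{2n}n/\binom{2n}{2t-2}$, this is the first inequality of (\ref{eq:main}). The second follows from $\ln\frac{1+x}{1-x}\geq2x$ for $0\leq x<1$, which gives
\[\ln a_g=\sum_{i=1}^g\ln\frac{n+i}{n-i+1}\geq\sum_{i=1}^g\frac{2(2i-1)}{2n+1}=\frac{2g^2}{2n+1}.\]
\hfill\qed

\subsection{Proof of Theorem \ref{thm:approx}}\label{sec:approx}
Let $\theta$ be the left side of (\ref{eq:approx}). We may assume that $\theta<1$. We may also assume that $\epsilon>0$, since the perfect case follows by letting $\epsilon\to0$. Apply Lemma \ref{lem:cut} with $\eta=\sqrt\epsilon$, so that $b\leq4$.

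Let $\rho\in[-1,-1+2\delta]$. Each element belongs to $U\setminus U'$ independently with probability $(1-\rho)/4\geq(1-\delta)/2$. By Hoeffding's inequality, $\Pr(|U\setminus U'|<t)\leq e^{-\delta^2n/2}$. On the complementary event, choose $S$ uniformly among the subsets of $U\setminus U'$ of size $t$. By symmetry, given this event and $U$, the set $S$ is uniform among the $t$-subsets of $U$. Given this event and $U'$, it is uniform among the $t$-subsets of $(U')^c$. Thus (\ref{eq:small}), (\ref{eq:overlap}) and Jensen's inequality yield
\[|\Lambda(\rho)|\leq2b\sqrt\eta+be^{-\delta^2n/2}=b\theta.\]
By (\ref{eq:w}), $|\Lambda|\leq b$ on the closed unit disc. In the unit disc slit along $[-1,-a]$, the harmonic measure of the slit seen from the origin is $\omega=\frac2\pi\arcsin\frac{1-a}{1+a}$ \cite{GM}. For $a=1-2\delta$ we have $\omega\geq2\delta/\pi$. Since $\log|\Lambda|$ is subharmonic,
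\[2^{-k}\leq\Lambda(0)\leq b\,\theta^\omega\leq4\,\theta^{2\delta/\pi},\]
which is (\ref{eq:approx}).

For fixed $\tau$, take $\delta=(1/2-\tau)/2$, which is admissible for large $n$. Together with $k\geq1$, (\ref{eq:approx}) gives $k=\Omega_\tau(\min\{n,\log(1/\epsilon)\})$. For achievability, $n$ copies give a perfect code. Alternatively, give each copy to an independent, uniformly random party. A fixed set of $t$ parties receives none with probability at most $e^{-\tau k}$, so $\lceil\tau^{-1}\ln(1/\epsilon)\rceil$ copies suffice. \hfill\qed

\subsection{Proof of Theorem \ref{thm:errors}}\label{sec:errors}
Let $t=n-2s$ and $|z|=1$. For Pauli errors $P,P'$ of weight at most $s$, the decoder maps $P\Psi(z)$ and $P'\Psi(-z)$ to orthogonal states without acting on the purifying system. Hence $\langle\Psi(-z),(P'^\dagger P\otimes O)\Psi(z)\rangle=0$ for every operator $O$ on that system. The products $P'^\dagger P$ span all operators on any $2s$ shares. So for $|S|=t$, the reduced states of $\Psi(z)$ and $\Psi(-z)$ on $S$ have orthogonal supports.

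Let $\Pi_S(z)$ be the projector onto the first of these supports. Then $E_S(z)=(I+\Pi_S(-z)-\Pi_S(z))/2$ is measurable and satisfies (\ref{eq:tests}) with $\epsilon=0$. The proof of Theorem \ref{thm:threshold} gives $n-2t+2\leq\sqrt{(2n+1)k\ln2}$ when $t\leq(n+1)/2$, and this inequality is trivial otherwise. Substituting $t=n-2s$ completes the proof. \hfill\qed

\section{Discussion and Open Problems}
Colorability characterizes quantum secret sharing with one or two copies, but with three copies the chromatic number can be arbitrarily large. For threshold structures, on the other hand, no encoding improves on the coloring threshold by more than $O(\sqrt{kn})$. Several questions remain.
\begin{enumerate}
\item We have not determined $t^*(n,k)$ exactly. For fixed $k\geq3$, can $n-2t$ be unbounded? By Lemma \ref{lem:induct}, a negative answer would have to use more about Kneser graphs than their large chromatic number.
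\item For $t=\tau n$ with $\tau<1/2$, the number of copies per party is asymptotically between $1-h(\tau)$ and $1-2\tau$. What is the correct constant?
\item The schemes of Theorem \ref{thm:three} are finite but very large. What is the smallest access structure that violates the coloring conjecture?
\item Lemma \ref{lem:coset} needs a finite group. Does every finite dimensional quantum $k$-coloring whose measurements commute along edges give a perfect $k$-copy scheme?
\end{enumerate}

\end{document}
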